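\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\dnorm}{\tilde{d}}
\newcommand{\dtw}{\underline{d}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\spinct}{\mathfrak t}
\newcommand{\rel}{\mathfrak e}
\DeclareMathOperator{\PD}{PD}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Parallel links and zero surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ruberman and Strle proved that if the $(2,0)$ cable of a knot $K$ is smoothly
concordant to a split link, then $\tau(K)$, $s(K)$ and $\delta_{2^n}(K)$ are
zero, and every nonzero surgery on $K$ has the same $d$-invariants as the
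corresponding surgery on the unknot. We give a simpler proof. Zero surgery on
one component of the cable unknots the other, and the statement about surgeries
follows by cancelling a connected summand. This handles all slopes and all
\spinc\ structures at once, without a surgery formula.
\end{abstract}
\maketitle

\section{Introduction}
A link is split if its components can be enclosed in disjoint balls. The problem
of deciding whether a link is concordant to a split one has a long history, with
obstructions coming from Milnor's invariants~\cite{milnor} and from the work of
Cappell--Shaneson~\cite{cappell-shaneson} and Kawauchi~\cite{kawauchi}.
Kawauchi's examples are the parallel links $P(K)$, formed by a knot $K$ and its
untwisted push-off. He proved that such a link can be concordant to a split link
only when $K$ is algebraically slice. Ruberman and Strle~\cite{rs} conjectured
that $K$ must in fact be slice, and their main theorem supports this in the
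smooth category. The purpose of this note is to simplify its proof.

The statement involves the correction terms of Ozsv\'ath and
Szab\'o~\cite{oz:boundary}. The \spinc\ structures on $p/q$ surgery along an
oriented knot have a standard labelling by $\Z_p$, recalled in
Section~\ref{S:labels}, which allows a comparison with the unknot $\OO$.

\begin{definition}[\cite{rs}]
For $p/q\ne0$ and $i\in\Z_p$, set
\[
\dnorm(S^3_{p/q}(K),i)=d(S^3_{p/q}(K),i)-d(S^3_{p/q}(\OO),i).
\]
\end{definition}

\begin{thm}[{Ruberman--Strle~\cite[Theorem 1]{rs}}]\label{T:main}
Let $K\subset S^3$ be a knot for which $P(K)$ is smoothly concordant to a split
link. Then
\begin{enumerate}
\item the Ozsv\'ath--Szab\'o invariant $\tau(K)$ is zero;
\item the Rasmussen invariant $s(K)$ is zero;
\item the branched cover invariants $\delta_{2^n}(K)$ are zero for all $n\ge1$;
\item $\dnorm(S^3_{p/q}(K),i)=0$ for all $p/q\in\Q-\{0\}$ and all $i\in\Z_p$.
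\end{enumerate}
\end{thm}

Part (4) is the main result of~\cite{rs}, and is the part for which we have a
new argument. Do $p/q$ surgery on the first component of $P(K)$ and $0$ surgery
on the second. The $0$ surgery provides a disk for the first component, so the
result is $S^3_{p/q}(\OO)\# S^3_0(K)$. The same surgery on two split copies of
$K$ gives $S^3_{p/q}(K)\# S^3_0(K)$. The hypothesis makes these two manifolds
homology cobordant. Since correction terms are additive, the contribution of
$S^3_0(K)$ cancels, and (4) is what remains.

The proof in~\cite{rs}, the only earlier one that we know, also does surgery on
the concordance, but with slope $1/q'$ on the second component. It then takes
four steps. A `slap-shot' move on surgery diagrams gives
$2d(S^3_1(K))=d(S^3_{1/2}(K))$. The identity $d(S^3_1(K))=d(S^3_{1/2}(K))$,
taken from~\cite{oz:boundary}, settles the slope $1$. The formula of Ni and
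Wu~\cite{ni-wu}, which rests on knot Floer homology and the mapping cone theorem
for rational surgeries~\cite{oz:q-surgery}, extends this to all positive slopes.
A concordance from $K$ to its mirror image then accounts for the negative ones.
With slope $0$, all four steps are unnecessary. In exchange we need additivity
and homology cobordism invariance of correction terms for manifolds with
$b_1=1$, rather than only for rational homology spheres. No correction term is
ever computed.

The separate ingredients are known. Surgery on a concordance goes back to
Gordon~\cite{gordon}. That a satellite can be slid off its $0$-framed companion
is standard; see for instance~\cite[\S2]{cfhh}. Correction terms of manifolds
with $b_1>0$ have been applied to other questions about link concordance by
Levine--Ruberman~\cite{levine-ruberman} and Celoria--Golla~\cite{celoria-golla}.
For parts (1)--(3) we keep the annulus argument of~\cite[Lemma 3.1]{rs}, which
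takes a few lines and is given in full below.

\section{Preliminaries}
Manifolds and links are smooth and oriented. We write $K^r$ for the reverse of
$K$, and $J_1\sqcup J_2$ for the split link with components $J_1$ and $J_2$. The
components $K_1,K_2$ of $P(K)$ are both oriented as copies of $K$; this choice
has no effect on the hypothesis of Theorem~\ref{T:main}. They cobound an annulus
$A\subset S^3$. As their linking number is zero, $A$ induces the Seifert framing
on each of them.

\subsection{Correction terms}
Let $Y$ be a closed connected $3$-manifold with a \spinc\ structure $\spinct$
that is torsion, meaning that $c_1(\spinct)$ has finite order. Behrens and Golla
define $\dtw(Y,\spinct)\in\Q$ as the least grading of a nonzero element in the
image of $HF^\infty\to HF^+$, using fully twisted coefficients. We need only the
following formal properties.

\begin{proposition}[{\cite[\S3, Proposition 3.7 and Corollary 4.2]{behrens-golla}}]
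\label{P:d}
For torsion \spinc\ structures $\spinct$ on $Y$ and $\spinct'$ on $Y'$:
\begin{enumerate}
\item[(a)] $\dtw(Y,\spinct)=d(Y,\spinct)$ if $Y$ is a rational homology sphere;
\item[(b)] $\dtw(Y\#Y',\spinct\#\spinct')=\dtw(Y,\spinct)+\dtw(Y',\spinct')$;
\item[(c)] $\dtw(Y,\spinct)=\dtw(Y',\spinct')$ if some rational homology
cobordism from $Y$ to $Y'$ has a \spinc\ structure extending $\spinct$ and
$\spinct'$.
\end{enumerate}
\end{proposition}

Any ground field may be used; $\Q$ gives the invariant $d$ as originally defined
in~\cite{oz:boundary}. The untwisted invariant $d_{\mathrm{bot}}$ would serve
equally well, since it has the same three properties for the manifolds that
occur here~\cite{levine-ruberman}.

\subsection{\spinc\ structures on surgeries}\label{S:labels}
This subsection is bookkeeping, whose purpose is to keep track of the label $i$.
Let $E(L)$ be the exterior of a link $L$. The meridian $\mu$ and Seifert
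longitude $\lambda$ identify each component of $\partial E(L)$ with a fixed torus
$T$. Let $V_{p/q}$ be the solid torus bounded by $T$ in which $p\mu+q\lambda$
bounds a disk, so that $S^3_{p/q}(J)=E(J)\cup V_{p/q}$ for every knot $J$.

The labelling is defined as follows~\cite[\S2.1]{rs}. Relative \spinc\
structures on $E(J)$ are the extensions of a fixed structure along $T$, whose
determinant line is trivialized. They form a sequence $\rel_i(J)$, $i\in\Z$,
where the relative Chern class of $\rel_i(J)$ takes the value $2i$ on a Seifert
surface (up to an additive constant that depends on conventions, but not on
$J$). Thus $\rel_{i+1}(J)=\rel_i(J)+\PD[\mu]$. The structure on $S^3_{p/q}(J)$
labelled by $i$ mod $p$ is $\rel_i(J)\cup\eta$, where $\eta$ is a fixed extension
over $V_{p/q}$.

It is convenient to use a spin structure as the origin instead. Let $\sigma_L$
be the restriction to $E(L)$ of the spin structure of $S^3$. On each boundary
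torus it induces the same spin structure $\sigma_T$, namely the one for which
$\mu$ and $\lambda$ are both spin boundaries: they bound a meridian disk and a
Seifert surface. We use the same symbols for the associated \spinc\ structures.

\begin{lemma}\label{L:labels}
Given $p/q\neq0$ and $i$, there is a \spinc\ extension $\xi$ of $\sigma_T$ over
$V_{p/q}$ such that, for every knot $J$, the structure $\sigma_J\cup\xi$ on
$S^3_{p/q}(J)$ has label $i$.
\end{lemma}
\begin{proof}
The fixed structure along $T$ and $\sigma_T$ both have $c_1=0$, so we can choose
a \spinc\ isomorphism between them, once and for all. Then $\sigma_J=\rel_k(J)$
for some $k$. A spin structure trivializes its determinant line. Hence the
relative Chern number of $\sigma_J$ on a Seifert surface is the winding number,
along $\lambda$, between this trivialization and the fixed one. That number is
computed on $T$, so $k$ does not depend on $J$. Since $\mu$ can be pushed to
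either side of $T$, we may take $\xi=\eta+(i-k)\PD[\mu]$.
\end{proof}

From now on we fix $p/q\ne0$, a label $i$, and such a $\xi$. Because $\lambda$
is a spin boundary, $\sigma_T$ also extends to a spin structure $\sigma_0$ on
$V_0$. For a knot $J$ and a two-component link $L$, define \spinc\ manifolds
\begin{align*}
Y(J)&=\bigl(E(J)\cup V_{p/q},\ \sigma_J\cup\xi\bigr)=(S^3_{p/q}(J),i),\\
M(J)&=\bigl(E(J)\cup V_0,\ \sigma_J\cup\sigma_0\bigr),\\
N(L)&=\bigl(E(L)\cup V_{p/q}\cup V_0,\ \sigma_L\cup\xi\cup\sigma_0\bigr),
\end{align*}
where in the last line $V_{p/q}$ fills the first component and $V_0$ the second.
The structure on $M(J)$ is torsion because it is spin. For a split link, cutting
along a splitting sphere gives
\begin{equation}\label{E:split}
N(J_1\sqcup J_2)\cong Y(J_1)\# M(J_2).
\end{equation}

The next lemma is Gordon's construction~\cite{gordon}, with the \spinc\
structures included.

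\begin{lemma}\label{L:concordance}
Each of $Y$, $M$ and $N$ takes concordant knots or links to \spinc\ homology
cobordant manifolds.
\end{lemma}
\begin{proof}
Capping an annulus of the concordance with Seifert surfaces gives a closed
surface in $S^3\times I$, which has self-intersection zero. So the Seifert
framings at the two ends extend over the annulus, and identify the boundary of a
tube around it with $T\times I$. Replace each tube by $V_{p/q}\times I$ or
$V_0\times I$, as appropriate. By Mayer--Vietoris, exchanging one product for
another does not change the homology relative to either end, so the result is a
homology cobordism. Outside the tubes, use the spin structure of $S^3\times I$.
It restricts to $\sigma_T\times I$ on each $T\times I$, and we extend it by
$\xi\times I$ or $\sigma_0\times I$. This gives the required structures at both
ends.
\end{proof}

\subsection{Zero surgery on a parallel link}
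The surgery $N$ also yields a connected sum when it is applied to a parallel
link, but now the first summand has lost its knot.

\begin{lemma}\label{L:zero}
For every knot $K$, there is an orientation-preserving diffeomorphism of \spinc\
manifolds $N(P(K))\cong Y(\OO)\# M(K)$.
\end{lemma}
\begin{proof}
Do the surgery on $K_2$ first, and regard $K_1$ as a knot in the spin manifold
$M(K)$. The annulus $A\cap E(K_2)$ joins $K_1$ to the longitude of $K_2$, which
bounds a meridian disk of $V_0$. Together they form an embedded disk bounded by
$K_1$. Thus $K_1$ is an unknot in a ball $B\subset M(K)$, and its original
Seifert framing, being that of $A$, is the framing given by the disk. A ball has
only one spin structure, so the exterior of $K_1$ in $B$ is a punctured copy of
$(E(\OO),\sigma_\OO)$, with the same $\mu$ and $\lambda$. Filling it with
$(V_{p/q},\xi)$ replaces $B$ by a punctured copy of $Y(\OO)$, and leaves the rest
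of $M(K)$ unchanged.
\end{proof}

\section{Concordance to split links}
Suppose that disjoint annuli $C_1,C_2\subset S^3\times I$ form a concordance from
$P(K)\subset S^3\times\{0\}$ to $J_1\sqcup J_2\subset S^3\times\{1\}$. In
particular, $J_1$ and $J_2$ are each concordant to $K$.

We begin with the argument of Ruberman and Strle for the first three parts.
Recall that $\delta_{2^n}(K)$ is twice the correction term of the $2^n$-fold
cyclic branched cover of $K$, in its unique spin structure. Each of
$\tau$~\cite{oz:4ball}, $s$~\cite{rasmussen} and
$\delta_{2^n}$~\cite{manolescu-owens,jabuka} is a homomorphism from the smooth
concordance group to $\Z$, and none of them depends on the orientation of the
knot.

\begin{proof}[Proof of Theorem~\ref{T:main}, parts (1)--(3)]
Attach a $4$-ball to $S^3\times\{0\}$ and push the interior of $A$ into it. Then
$C_1\cup A\cup C_2$ is an annulus in a larger $4$-ball, with oriented boundary
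$J_1\sqcup J_2^r$. Write that ball as $B^3\times I$, taking for its two ends
disjoint $3$-balls that contain $J_1$ and $J_2^r$. The annulus is now a
concordance between $J_1$ and the inverse of $J_2^r$. Hence $[K]+[K^r]=0$ in the
concordance group. If $f$ is one of $\tau$, $s$ or $\delta_{2^n}$, it follows
that $2f(K)=f(K)+f(K^r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}, part (4)]
By Lemma~\ref{L:concordance}, there is a \spinc\ homology cobordism between
$N(P(K))$ and $N(J_1\sqcup J_2)$. By Lemma~\ref{L:zero} and~\eqref{E:split},
these manifolds are $Y(\OO)\#M(K)$ and $Y(J_1)\#M(J_2)$. All four summands carry
torsion structures, so Proposition~\ref{P:d}(b) and (c) give
\begin{align*}
\dtw(Y(\OO))+\dtw(M(K))&=\dtw(Y(J_1))+\dtw(M(J_2))\\
&=\dtw(Y(K))+\dtw(M(K)),
\end{align*}
where the second equality applies Lemma~\ref{L:concordance} to $C_1$ and $C_2$
separately. Cancel $\dtw(M(K))$. By Proposition~\ref{P:d}(a), this leaves
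\[
d(S^3_{p/q}(\OO),i)=d(S^3_{p/q}(K),i).
\]
The slope $p/q\neq0$ and the label $i$ were arbitrary.
\end{proof}

In their application to Bing doubles~\cite[\S4]{rs}, Ruberman and Strle use
part (4) when the concordance lies only in a $\Z_2$-homology cobordism $Z$ from
$S^3$ to $S^3$. The proof above covers this case too. Such a $Z$ is spin and is a
rational homology cobordism, so the construction of Lemma~\ref{L:concordance}
produces \spinc\ rational homology cobordisms, which is all that
Proposition~\ref{P:d}(c) requires.

\begin{thebibliography}{99}

\bibitem{behrens-golla}
S.~Behrens and M.~Golla, \emph{Heegaard Floer correction terms, with a twist},
Quantum Topol. \textbf{9} (2018), 1--37.

\bibitem{cappell-shaneson}
S.~E. Cappell and J.~L. Shaneson, \emph{Link cobordism},
Comment. Math. Helv. \textbf{55} (1980), 20--49.

\bibitem{celoria-golla}
D.~Celoria and M.~Golla, \emph{Heegaard Floer homology and concordance bounds on
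the Thurston norm} (with an appendix with A.~S. Levine),
Trans. Amer. Math. Soc. \textbf{373} (2020), 295--318.

\bibitem{cfhh}
T.~D. Cochran, B.~D. Franklin, M.~Hedden, and P.~D. Horn, \emph{Knot concordance
and homology cobordism}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2193--2208.

\bibitem{gordon}
C.~McA. Gordon, \emph{Knots, homology spheres, and contractible $4$-manifolds},
Topology \textbf{14} (1975), 151--172.

\bibitem{jabuka}
S.~Jabuka, \emph{Concordance invariants from higher order covers},
Topology Appl. \textbf{159} (2012), 2694--2710.

\bibitem{kawauchi}
A.~Kawauchi, \emph{On links not cobordant to split links},
Topology \textbf{19} (1980), 321--334.

\bibitem{levine-ruberman}
A.~S. Levine and D.~Ruberman, \emph{Generalized Heegaard Floer correction terms},
Proceedings of the G\"okova Geometry-Topology Conference 2013, 2014, pp.~76--96.

\bibitem{manolescu-owens}
C.~Manolescu and B.~Owens, \emph{A concordance invariant from the Floer homology
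of double branched covers}, Int. Math. Res. Not. IMRN (2007), Art. ID rnm077.

\bibitem{milnor}
J.~Milnor, \emph{Isotopy of links}, Algebraic geometry and topology,
Princeton University Press, 1957, pp.~280--306.

\bibitem{ni-wu}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$},
J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{oz:boundary}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and
intersection forms for four-manifolds with boundary},
Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{oz:4ball}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus},
Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem{oz:q-surgery}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries},
Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{rasmussen}
J.~Rasmussen, \emph{Khovanov homology and the slice genus},
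Invent. Math. \textbf{182} (2010), 419--447.

\bibitem{rs}
D.~Ruberman and S.~Strle, \emph{Concordance properties of parallel links},
arXiv:1108.4476 (2011).

\end{thebibliography}
\end{document}
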